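\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\SAut}{\Sigma\!\Aut}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1:}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of stability for partially symmetric automorphisms]
{A short proof of rational homological stability for partially symmetric
automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\SAut_n^m$ be the group of those automorphisms of a free group of rank
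$n+m$ that permute $m$ chosen basis elements up to conjugacy and inversion.
Zaremsky proved that its rational homology is stable in $n$ and in $m$. We
obtain both theorems from one short induction, which replaces the Morse theory
and the Generalized Degree Theorem of the original proof. The ranges also
improve. In dimension $i$, stability in $n$ holds for $n\ge(3i+2)/2$, whatever
the value of $m$, and likewise for the pure and intermediate groups. Stability
in $m$ holds for $m\ge(3i-1)/2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a basis of the free group $F_{n+m}$, and declare $m$ of its elements
\emph{distinguished} and the remaining $n$ \emph{undistinguished}. The group
$\SAut_n^m$ of \emph{partially symmetric} automorphisms consists of the
automorphisms that send every distinguished generator to a conjugate of a
distinguished generator or of its inverse. It maps onto the group $W_m$ of
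signed permutations of $m$ letters, and the kernel is the \emph{pure} group
$P\SAut_n^m$. Adjoining a generator of either kind, and extending automorphisms
so as to fix it, embeds $\SAut_n^m$ in $\SAut_{n+1}^m$ and in $\SAut_n^{m+1}$.

Zaremsky \cite{Zar14} proved that these embeddings are rational homology
isomorphisms in a range. His proof generalizes the Degree Theorem of Hatcher and
Vogtmann \cite{HV98a}. It constructs a height function on a complex of marked
graphs, determines the homotopy types of the descending links, and then studies
wedge summands of graphs in the orbit spaces. The purpose of this note is to
give a proof that needs none of these steps. Apart from textbook tools, the only
input is the contractibility theorem of Culler and Vogtmann \cite{CV86}, on
which \cite{Zar14} also rests, by way of \cite{BCV09}.

Several related results are known. For $\Aut(F_n)=\SAut_n^0$, rational stability
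with a bound of slope $3/2$ is in \cite{HV98a}, and the slope is lowered to
$5/4$ in \cite{HV98b}. Hatcher and Wahl \cite{HW10} prove integral stability,
with slope $2$, for a large class of groups coming from $3$-manifolds, among
them $\SAut_0^m$. Stability of slope $2$ for $\Aut(F_n)$ with twisted
coefficients is \cite[Theorem~G]{RWW17}.

As in \cite{Zar14}, we allow intermediate groups. Let
$P\SAut_n^m\le G_n^m\le\SAut_n^m$ be a family that is compatible with
stabilization, meaning that
\begin{equation}\label{eq:compatible}
 G_n^m=G_{n+1}^m\cap\SAut_n^m .
\end{equation}
Equivalently, $G_n^m$ is the preimage of a subgroup of $W_m$ that does not
depend on $n$. The wording in \cite{Zar14} asks only that stabilization restrict
to an inclusion $G_n^m\hookrightarrow G_{n+1}^m$. This has to be read as
\eqref{eq:compatible}: the proof there treats the induced map of orbit spaces as
an embedding, and under mere containment the conclusion is false
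(Remark~\ref{rmk:compatible}).

\begin{theorem}[Stability in $n$]\label{thm:n}
 Let $m,i\ge0$. For every compatible family, in particular for $\SAut_n^m$ and
 for $P\SAut_n^m$, the stabilization map
 $$H_i(G_n^m;\Q)\to H_i(G_{n+1}^m;\Q)$$
 is an isomorphism whenever $n\ge(3i+2)/2$.
\end{theorem}

\begin{theorem}[Stability in $m$]\label{thm:m}
 Let $n,i\ge0$. The stabilization map
 $$H_i(\SAut_n^m;\Q)\to H_i(\SAut_n^{m+1};\Q)$$
 is always injective, and is an isomorphism whenever $m\ge(3i-1)/2$.
\end{theorem}

The ranges in \cite[Theorems~1.1 and~1.2]{Zar14} are $n\ge(3(i+1)+m)/2$ and
$m>(3i-1)/2$.

The idea is to let the group act on a complex of free splittings with a single
vertex orbit. A stabilizer is, up to finite index, an extension of a smaller
group of the family by a product of free groups. The homology of that product
consists of tensor powers of the abelianization of the free group, so we admit
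these tensor powers as coefficients in the induction. If each tensor factor is
counted as one third of a homological dimension, the induction hypothesis
disposes of all but three of the terms that matter. Each of the three is dealt
with by an element of order two.

The framework is Quillen's spectral sequence argument, with twisted coefficients
as in Dwyer \cite{Dwy80} and van der Kallen \cite{vdK80}. Our complexes are
algebraic versions of the complexes of sphere systems in
\cite{Hat95,HV04,HW10}, whose connectivity is proved there by surgery. We deduce
what we need from \cite{CV86} instead; Br\"uck and Gupta \cite{BG20} compare
Outer space with complexes of splittings in a similar way. Relative homology and
a transposition are used as in Randal-Williams' work on configuration spaces
\cite{RW13}, and signs are used to improve ranges for linear groups in
\cite{KMP22}. The injectivity in Theorem~\ref{thm:m} is Dold's transfer argument
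\cite{Dol62}. What appears to be new is the induction hypothesis,
Theorem~\ref{thm:vanishing}, which extracts slope $3/2$ from these ingredients.

Section~\ref{sec:cuts} introduces the complex and computes the stabilizers.
Section~\ref{sec:stability} proves both theorems, assuming that the complex is
highly connected, and Section~\ref{sec:connectivity} proves that it is. Homology
has rational coefficients unless others are shown.

\section{Free splittings and our complex of interest}\label{sec:cuts}

We treat the two theorems together. Fix a finite set $Y$, and let $F$ be the
free group on $Y\sqcup\{t_1,\dots,t_N\}$. There are two cases.
\begin{itemize}
 \item[$(n)$] The distinguished generators are the $m$ elements of $Y$, and
 $G_N=G_N^m$.
 \item[$(m)$] The distinguished generators are the $t_j$, the set $Y$ has $n$
 elements, and $G_N=\SAut_n^N$.
\end{itemize}
In both cases $G_N$ contains all signed permutations of the $t_j$. In this
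section and the next, a prime marks the object obtained by leaving out the last
generator $t_N$. For example $G_N'=G_{N-1}$.

\head{Cuts} Given a decomposition
$F=A*\langle s_1\rangle*\dots*\langle s_k\rangle$ with all $s_j\neq1$, write
$[A;s_1,\dots,s_k]$ for the Bass--Serre tree with vertex set $F/A$, basepoint
$A$, and an edge joining $gA$ to $gs_jA$ for each $g\in F$ and each $j$. We
consider it up to equivariant isomorphism preserving the basepoint. It therefore
carries the same information as the two sets $A$ and $\bigcup_jAs_j^{\pm1}A$,
which consist of the elements moving the basepoint a distance $0$ and $1$.

\begin{definition}[Cuts]
 For $0\le k\le N$ put $A_k=\langle Y,t_{k+1},\dots,t_N\rangle$ and
 $\sigma_k=[A_k;t_1,\dots,t_k]$. A \emph{$k$-cut} is a tree
 $\phi\sigma_k=[\phi(A_k);\phi(t_1),\dots,\phi(t_k)]$ with $\phi\in G_N$.
\end{definition}

\head{Our complex of interest} Let $X_k$ be the rational vector space spanned by
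the $k$-cuts with an ordering of their $k$ edge orbits, where reordering
multiplies by the sign of the permutation. Collapsing one edge orbit of a
$k$-cut yields a $(k-1)$-cut, and
$$\partial[A;s_1,\dots,s_k]=\sum_{j=1}^k(-1)^{j-1}
  [A*\langle s_j\rangle;s_1,\dots,\widehat{s_j},\dots,s_k]$$
makes $X$ a chain complex of $G_N$-modules, with $X_0=\Q$. We will see in
Theorem~\ref{thm:conn} that
\begin{equation}\label{eq:conn}
 H_k(X)=0\quad\text{for }k<N.
\end{equation}
Replacing $A$ by $A*\langle t_N\rangle$ defines a $G_{N-1}$-equivariant chain
map $X'\to X$, which takes $\sigma_k'$ to $\sigma_k$ for $k<N$.

\head{Stabilizers} Let $S_k\le G_N$ be the stabilizer of $\sigma_k$, and write
$A=A_k$. Three subgroups of $S_k$ are evident. The first is the copy $G(A)$ of
$G_{N-k}$ that acts on $A$ and fixes $t_1,\dots,t_k$. The second is the group
$W_k$ of signed permutations of $t_1,\dots,t_k$. The third is the group $U$ of
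automorphisms that fix $A$ pointwise and send
$$t_j\mapsto g_j^{-1}t_jh_j\qquad(1\le j\le k;\ g_j,h_j\in A),$$
where in case $(m)$ we require $g_j=h_j$. Thus $U\cong A^{2k}$ in case $(n)$ and
$U\cong A^k$ in case $(m)$, and $G(A)$ acts on $U$ diagonally.

\begin{lemma}[Stabilizers]\label{lem:stab}
 We have $S_k=U\rtimes(G(A)\times W_k)$. The module $X_k$ is induced from the
 character $\sgn$ of $S_k$ given by the sign of the permutation underlying an
 element of $W_k$.
\end{lemma}

\begin{proof}
 An element $\phi\in S_k$ preserves $A$ and permutes the double cosets
 $At_j^{\pm1}A$. After multiplying by an element of $W_k$, we may assume
 $\phi(t_j)=g_j^{-1}t_jh_j$ for $j\le k$, with $g_j,h_j\in A$. In case $(m)$
 this word has cyclically reduced length one, so $g_j=h_j$. After multiplying by
 an element of $U$, we may therefore assume that $\phi$ fixes $t_1,\dots,t_k$.
 Since $A$ is a retract of $F$, elements of $A$ that are conjugate in $F$ are
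 conjugate in $A$, and so $\phi\in G(A)$. The rest is immediate from the
 definitions.
\end{proof}

\section{Homological stability}\label{sec:stability}

Suppose $G'\le G$, and $M'$ is a $G'$-submodule of a $G$-module $M$. We write
$H_*(G,G';M)$ for the homology of the quotient $C_*(G;M)/C_*(G';M')$ of bar
complexes, or equivalently of the mapping cone. The submodule $M'$ will always
be the one obtained by leaving out $t_N$. When the primed group does not exist,
as for $G_0'$ and $S_N'$, its chain complex is taken to be zero. Put $V=H_1(F)$
and $V_A=H_1(A)$, and define
$$R_d(N,r)=H_d(G_N,G_N';V^{\otimes r}).$$

\begin{theorem}[Vanishing]\label{thm:vanishing}
 Let $N,r\ge0$. In both cases, $R_d(N,r)=0$ whenever $3d+r<2N$.
\end{theorem}

The proof is an induction on $N$, using the groups
$$E_{k,q}=H_q(S_k,S_k';V^{\otimes r}\otimes\sgn).$$
Note that $E_{0,q}=R_q(N,r)$. The inclusions $G(A_1)\le S_1\le G_N$ and
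$V_{A_1}\subseteq V$ induce maps
$$H_d\bigl(G(A_1),G(A_1)';V_{A_1}^{\otimes r}\bigr)
  \xrightarrow{\ \alpha\ }E_{1,d}\xrightarrow{\ \beta\ }E_{0,d}.$$

\begin{lemma}[Homology of stabilizers]\label{lem:terms}
 Suppose that Theorem~\ref{thm:vanishing} holds below some $N\ge1$, and that
 $3d+r<2N$. Then $E_{k,d+1-k}=0$ for $2\le k\le N$, and $\alpha$ is surjective.
\end{lemma}

\begin{proof}
 Fix $1\le k\le N$, and put $q=d+1-k$ and $A=A_k$. The $S_k$-submodule
 $V_A\subseteq V$ induces a filtration of $V^{\otimes r}$. Its bottom term is
 $M_0=V_A^{\otimes r}$, and its successive quotients $M_a$, for $0\le a\le r$,
 are sums of copies of $V_A^{\otimes(r-a)}\otimes(V/V_A)^{\otimes a}$. The group
 $U$ acts trivially on each $M_a$.

 Apply the relative Lyndon--Hochschild--Serre spectral sequence for
 $U\lhd S_k$ to each $M_a\otimes\sgn$. (To obtain the relative form, write
 $C_*(S_k;-)\simeq C_*(S_k/U;C_*(U;-))$, filter the inner complex by its
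 canonical truncations, and take mapping cones.) As $W_k$ is finite, we find
 that $E_{k,q}$ has a finite filtration whose quotients are subquotients of the
 groups
 $$L_{a,b}=H_{q-b}\bigl(G(A),G(A)';H_b(U)\otimes M_a\otimes\sgn\bigr)_{W_k}
   \qquad(0\le a\le r,\ b\ge0).$$
 Since $U$ is a power of the free group $A$, the K\"unneth formula expresses the
 $G(A)$-module $H_b(U)$ as a sum of copies of $V_A^{\otimes b}$, compatibly with
 its primed version. Hence $L_{a,b}$ is a quotient of a sum of copies of
 $R_{q-b}(N-k,r-a+b)$. Now
 $$2(N-k)-3(q-b)-(r-a+b)=(2N-3d-r)+(k+a+2b-3),$$
 so by hypothesis $L_{a,b}=0$ as soon as $k+a+2b\ge3$. This leaves
 $$(k,a,b)=(2,0,0),\quad(1,1,0),\quad(1,0,0).$$

 For $(2,0,0)$, the transposition of $t_1$ and $t_2$ commutes with $G(A)$ and
 acts by $-1$ on the coefficients, through $\sgn$, so the coinvariants vanish.
 This proves the first claim. For $(1,1,0)$, the inversion of $t_1$ acts by $-1$
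 on the coefficients, through $V/V_A$, so again the coinvariants vanish.

 Thus for $k=1$ only $L_{0,0}$ can be nonzero. It follows that
 $H_d(S_1,S_1';M_0)$ maps onto $E_{1,d}$, and that the projection
 $S_1\to G(A)\times W_1$ maps $H_d(S_1,S_1';M_0)$ injectively to $L_{0,0}$. The
 inclusion of $G(A)\times W_1$ is a section of this projection, so it induces an
 isomorphism $L_{0,0}\to H_d(S_1,S_1';M_0)$. Since the domain of $\alpha$ maps
 onto $L_{0,0}$, the map $\alpha$ is surjective.
\end{proof}

\begin{lemma}[The last term]\label{lem:swap}
 For $N\ge1$, the composite $\beta\alpha$ is zero.
\end{lemma}

\begin{proof}
 Let $\theta\in G_N$ interchange $t_1$ and $t_N$, with $\theta=1$ if $N=1$. It
 acts on $C_*(G_N;V^{\otimes r})$, by conjugation on the group and in the given
 way on the coefficients, and it induces the identity on homology
 \cite[III.8.1]{Bro82}.

 Represent a class in the domain of $\alpha$ by a chain $z$ of $G(A_1)$ whose
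 boundary lies in the primed subcomplex. That subcomplex involves neither $t_1$
 nor $t_N$, so $\theta$ fixes $\partial z$. Hence $z-\theta z$ is a cycle. It is
 negated by $\theta$, so it is a boundary. Finally, $z$ does not involve $t_1$,
 so $\theta z$ lies in $C_*(G_N';(V')^{\otimes r})$. Therefore $z$ represents
 zero in $E_{0,d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
 There is nothing to prove for $N=0$. Let $N\ge1$ and $3d+r<2N$, so that $d<N$.
 Consider the map of total complexes
 $$C_*\bigl(G_N';X'\otimes(V')^{\otimes r}\bigr)\to
   C_*\bigl(G_N;X\otimes V^{\otimes r}\bigr).$$
 By \eqref{eq:conn}, the source has no homology below dimension $N-1$ and the
 target has none below dimension $N$. So the mapping cone has none below
 dimension $N$. Filter the cone by the grading of $X$ and $X'$. By
 Lemma~\ref{lem:stab} and Shapiro's lemma, the resulting spectral sequence has
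 $E^1_{k,q}=E_{k,q}$, and its differential $E^1_{1,d}\to E^1_{0,d}$ is $\beta$.

 By induction and Lemmas~\ref{lem:terms} and~\ref{lem:swap}, we have $\beta=0$.
 The later differentials into position $(0,d)$ start from subquotients of the
 groups $E_{k,d+1-k}$ with $k\ge2$, which vanish by Lemma~\ref{lem:terms}. Hence
 $R_d(N,r)=E^1_{0,d}=E^\infty_{0,d}=0$.
\end{proof}

The main results follow by taking $r=0$.

\begin{proof}[Proof of Theorem~\ref{thm:n}]
 If $n\ge(3i+2)/2$ then $3(i+1)<2(n+1)$. By case $(n)$ of
 Theorem~\ref{thm:vanishing}, the group $H_d(G_{n+1}^m,G_n^m)$ vanishes for
 $d=i$ and for $d=i+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:m}]
 Write $\mu$ for the stabilization maps. If $m\ge(3i-1)/2$ then $3i<2(m+1)$, so
 $\mu$ is surjective by case $(m)$ of Theorem~\ref{thm:vanishing}.

 For injectivity, let $\kappa_j\colon P\SAut_n^m\to P\SAut_n^{m-1}$ be induced
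 by killing $t_j$ and renumbering the other distinguished generators in order.
 Conjugation by $W_m$ permutes the $\kappa_j$, up to conjugation by elements of
 $W_{m-1}$. Since $H_i(\SAut_n^m)=H_i(P\SAut_n^m)_{W_m}$, the sum
 $\sum_j(\kappa_j)_*$ descends to a map
 $$\tau\colon H_i(\SAut_n^m)\to H_i(\SAut_n^{m-1}),$$
 which we take to be zero for $m=0$. Killing the new generator undoes
 stabilization, and killing any other commutes with it. So $\tau\mu=1+\mu\tau$,
 and by induction $\tau^j\mu=j\tau^{j-1}+\mu\tau^j$. If $\mu z=0$, this shows
 that $\tau^jz=0$ implies $\tau^{j-1}z=0$ for every $j\ge1$. As $\tau^{m+1}z=0$,
 we get $z=0$.
\end{proof}

\begin{remark}[Compatibility is needed]\label{rmk:compatible}
 Suppose a family satisfies only $G_n^m\le G_{n+1}^m$. In the range of
 Theorem~\ref{thm:n}, the stabilization map is then surjective, by the pure
 case, and is bijective at each $n$ where \eqref{eq:compatible} holds. At other
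 $n$ it can fail to be injective, as follows.

 Let $P=P\SAut_n^1$ with $n\ge2$. Let $y$ be the distinguished generator and
 $P_y\le P$ the subgroup fixing it, and write $c_w$ for conjugation by $w$. The
 map $F_{n+1}\rtimes P_y\to P$ given by $(w,\phi)\mapsto c_w\phi$ is onto. Its
 kernel is central and infinite cyclic, generated by $\zeta=(y^{-1},c_y)$. For
 undistinguished $x$, the automorphism $x\mapsto xy$ exhibits $y$ as a
 commutator in the semidirect product. That automorphism is itself a commutator
 of $x\mapsto x\tilde x$ and $\tilde x\mapsto\tilde xy$, up to inverting these,
 where $\tilde x$ is a second undistinguished generator. The same goes for
 $x\mapsto yx$, so $c_y\in[P_y,P_y]$. Hence $\zeta$ dies in the abelianization,
 and the five-term exact sequence gives a surjection
 $H_2(P;\Z)\to\langle\zeta\rangle$. Inverting $y$ inverts $\zeta$, and so acts
 nontrivially on $H_2(P)$. Consequently $H_2(P)\to H_2(\SAut_n^1)$ is not
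 injective, and neither is its composite with the map to $H_2(\SAut_{n+1}^1)$.
 A family that switches from the pure groups to the full groups at a large value
 of $n$ is thus a counterexample.
\end{remark}

\section{Connectivity}\label{sec:connectivity}

It remains to prove \eqref{eq:conn}. We compare cuts with trees on which $F$
acts freely. The cuts obtained from one such tree form a highly connected
complex, by linear algebra, and the trees that yield one cut form a contractible
poset. We use two standard facts about posets \cite[1.3 and~1.6]{Qui78}. An
order-preserving self-map $f$ with $f(x)\le x$ for all $x$ is homotopic to the
identity. An order-preserving map $f\colon P\to Q$ is a homotopy equivalence if
every $f^{-1}(Q_{\ge y})$ is contractible.

\subsection{Connectivity of spines}

Let $A$ be a free group with a finite basis, some of whose elements are
distinguished. Consider simplicial trees $T$ on which $A$ acts freely, such that
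$\Gamma=A\backslash T$ is a finite graph without separating edges. The reduced
cycles in $\Gamma$ representing the distinguished generators are the
\emph{distinguished cycles}. A \emph{cotree} is the set of edges outside a
maximal tree of $\Gamma$. It is \emph{admissible} if each distinguished cycle
crosses it exactly once.

\begin{definition}[Spines with marked points]
 Let $K_s(A)$ be the set of isomorphism classes of such trees $T$ with marked
 vertices $p_1,\dots,p_s\in T$, not necessarily distinct, subject to two
 conditions: $\Gamma$ has an admissible cotree, and every vertex of valency at
 most two is a translate of a marked vertex. Write $T\ge T'$ if $T'$ results
 from $T$ by collapsing the edges over a forest in $\Gamma$. We allow $s=0$ only
 when $A$ has rank at least two.
\end{definition}

Distinct edges of $T$ induce distinct partitions of the translates $gp_j$ or,
when $s=0$, of the ends of $A$. So these trees have no nontrivial automorphisms,
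and the result of collapsing a set of edge orbits determines that set.

The theorem of Culler and Vogtmann \cite{CV86}, as stated in
\cite[Section~3.1]{BCV09}, is the following. \emph{Given a finite set of
conjugacy classes in a free group of rank at least two, take the marked roses in
which their total length is least. The union of the stars of these roses in the
spine of Outer space is contractible.} It does not matter whether separating
edges are allowed, since collapsing all of them is a deformation retraction. For
the classes of the distinguished generators, the minimal roses are those in
which each class is a petal. So the theorem says that $K_0(A)$ is contractible.

\begin{lemma}[Adding marked points]\label{lem:points}
 The poset $K_s(A)$ is contractible for every $A$ and every $s\ge1$.
\end{lemma}

\begin{proof}
 If $A$ has rank at most one then $K_1(A)$ is a point. It thus suffices to show
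 that forgetting the last marked point is a homotopy equivalence
 $f\colon K_{s+1}(A)\to K_s(A)$ whenever $K_s(A)$ is defined. An element of
 $K_{s+1}(A)$ amounts to a pair $(T,c)$, where $T\in K_s(A)$ and $c$ is a vertex
 or an edge of $T$. In the second case one subdivides the orbit of $c$ and marks
 the midpoint of $c$. We have $(T,c)\ge(T',c')$ exactly when there is a collapse
 $\pi\colon T\to T'$ with $c'\subseteq\pi(c)$. Hence $(T,c)\mapsto(T',\pi(c))$
 is a deformation retraction of $f^{-1}(K_s(A)_{\ge T'})$ onto $f^{-1}(T')$. The
 latter is the poset of cells of the tree $T'$, which is contractible.
\end{proof}

\subsection{Connectivity of the cuts of one tree}

Put $K=K_1(F)$, and let $T\in K$ have basepoint $p$ and quotient graph $\Gamma$.
Orient the edges of $\Gamma$. Counting signed crossings of an edge $e$ gives an
element $e^*\in\Hom(F,\Q)$, and a set of edges is a cotree exactly when the
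corresponding $e^*$ form a basis. Call $e$ \emph{eligible} if it lies on no
distinguished cycle, in case $(n)$, or on exactly one, in case $(m)$. Call a set
of eligible edges \emph{independent} if the vectors
$$v(e)=(e^*(t_1),\dots,e^*(t_N))\in\Q^N$$
are linearly independent. In case $(n)$ this says that the $e^*$ are linearly
independent. In case $(m)$ it says that the edges lie on different distinguished
cycles.

\begin{lemma}[Independent sets]\label{lem:indep}
 The vectors of the eligible edges span $\Q^N$. Every independent set $I$ lies
 in an admissible cotree, and collapsing all edges of $T$ except those over $I$
 yields an $|I|$-cut $T_I$.
\end{lemma}

\begin{proof}
 An admissible cotree $D$ determines a basis of $F=\pi_1(\Gamma,p)$. Up to order
 and inversion, this basis is the image of the standard one under a pure
 partially symmetric automorphism. So $D$ contains exactly $N$ eligible edges,
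 they are independent, and every subset of them yields a cut.

 It remains to put a given $I$ inside an admissible cotree, and we may enlarge
 $I$ to have $N$ elements. Replace the eligible edges of $D$ by $I$. In case
 $(n)$, the old edges and the new ones both give bases of the annihilator of $Y$
 in $\Hom(F,\Q)$. In case $(m)$, the retained edges give a basis of the
 annihilator of $\{t_1,\dots,t_N\}$, and $I$ has one edge on each distinguished
 cycle. In both cases the result is an admissible cotree.
\end{proof}

Let $X(T)\subseteq X$ be the subcomplex spanned by the cuts $T_I$. Collapsing a
forest changes neither the eligibility nor the vector of a surviving edge, so
$X(T')\subseteq X(T)$ when $T'\le T$.

\begin{lemma}[One tree]\label{lem:tree}
 We have $H_k(X(T))=0$ for $k<N$.
\end{lemma}

\begin{proof}
 Distinct sets $I$ give distinct cuts, so $X(T)$ is the augmented chain complex
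 of the simplicial complex of independent sets, shifted up by one. Now for any
 finite family of vectors spanning a space of dimension $N$, the complex of
 independent subfamilies is $(N-2)$-connected. This is classical \cite{Bjo92},
 and follows by induction on the size of the family. For a basis the complex is
 a simplex. Otherwise, delete a vector $v$ without changing the span. Restoring
 $v$ has no effect if $v=0$. If $v\ne0$, it attaches a cone along the complex of
 the remaining vectors modulo $v$, which is $(N-3)$-connected.
\end{proof}

\subsection{Connectivity of the complex of cuts}

For a cut $\sigma$, let $K_\sigma\subseteq K$ consist of the trees $T$ such that
$\sigma=T_I$ for some independent set $I$. This set $I$ is unique.

\begin{lemma}[One cut]\label{lem:cut}
 The poset $K_\sigma$ is contractible.
\end{lemma}

\begin{proof}
 Using the action of $G_N$, we may assume $\sigma=\sigma_k$. Write $A=A_k$. For
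 $T\in K_\sigma$, let $\Phi$ be the set of edges of $\Gamma\setminus I$ that
 either separate $\Gamma\setminus I$ or lie on a distinguished cycle crossing
 $I$. By Lemma~\ref{lem:indep} there is an admissible cotree $D\supseteq I$, and
 edges of both kinds lie in the maximal tree $\Gamma\setminus D$. So $\Phi$ is a
 forest and $T/\Phi\in K_\sigma$. A collapse within $K_\sigma$ does not affect
 whether a surviving edge belongs to $\Phi$. Hence $T\mapsto T/\Phi$ is
 order-preserving, and is a deformation retraction onto the subposet
 $K_\sigma^0$ of trees with $\Phi=\emptyset$.

 For $T\in K_\sigma$, let $T_A\subseteq T$ be the preimage of the basepoint of
 $\sigma$. It contains $p$, and $A$ acts on it with quotient
 $\Gamma\setminus I$. The edge of $\sigma$ from $A$ to $t_jA$ comes from an edge
 of $T$ running from $u_j$ to $t_jw_j$, for unique vertices $u_j,w_j\in T_A$. In
 case $(m)$, the distinguished cycle of $t_j$ is the image of this edge together
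 with the segment from $w_j$ to $u_j$. So $\Phi=\emptyset$ means that
 $\Gamma\setminus I$ has no separating edges and, in case $(m)$, that $u_j=w_j$
 for all $j$. Also $D\setminus I$ is an admissible cotree of
 $\Gamma\setminus I$. Marking $p$, the $u_j$ and, in case $(n)$, the $w_j$ in
 $T_A$ therefore defines a map
 $$K_\sigma^0\to K_{2k+1}(A)\ \text{ in case }(n),\qquad
   K_\sigma^0\to K_{k+1}(A)\ \text{ in case }(m).$$
 It is an isomorphism of posets. The inverse rebuilds $T$ from $F\times_AT_A$ by
 joining $gu_j$ to $gt_jw_j$ for all $g\in F$ and $j\le k$; the $k$ new edge
 orbits extend any admissible cotree of $A\backslash T_A$ to one of
 $F\backslash T$. Now apply Lemma~\ref{lem:points}.
\end{proof}

\begin{theorem}[Connectivity of cuts]\label{thm:conn}
 In both cases, $H_k(X)=0$ for $k<N$.
\end{theorem}

\begin{proof}
 Form the double complex
 $$B_{k,l}=\bigoplus_{T_0<\dots<T_l\text{ in }K}X_k(T_0),$$
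 with $\partial$ in the direction of $k$ and the simplicial boundary in the
 direction of $l$. For fixed $k$ it is the direct sum, over all $k$-cuts
 $\sigma$, of the simplicial chain complexes of the posets $K_\sigma$. By
 Lemma~\ref{lem:cut}, its total homology is therefore $H_*(X)$. For fixed $l$ it
 is a direct sum of complexes $X(T_0)$. By Lemma~\ref{lem:tree}, its total
 homology therefore vanishes below dimension $N$.
\end{proof}

\begin{remark}[Concluding remarks]
 The proof of Theorem~\ref{thm:vanishing} needs only that $2$ be invertible.
 Indeed, Theorem~\ref{thm:conn} holds over $\Z$ with the same proof, and $W_1$
 and $W_2$ are $2$-groups. For $k\ge3$, the higher homology of $W_k$ adds terms
 in Lemma~\ref{lem:terms}, but these involve the groups $R_j(N-k,r-a+b)$ with
 $j<q-b$, which vanish as well. So Theorem~\ref{thm:n} and the surjectivity in
 Theorem~\ref{thm:m} also hold with coefficients in $\Z[1/2]$. We do not know
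 whether the same induction can be refined to reach the slope $5/4$ that
 \cite{HV98b} obtains for $m=0$.
\end{remark}

\end{document}
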